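\documentclass[a4paper,10pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Cc}{\mathbb{C}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\Cor}{\mathrm{Cor}}
\title{Optimal speed of mixing for generic birational maps of $\P^k$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Let $f$ be a generic birational map of $\P^k$ and let $\lambda$ be the smaller of the degrees of $f$ and $f^{-1}$. We show that, up to a subexponential factor, correlations of $C^\alpha$-observables decay at least like $\lambda^{-\alpha N/2}$. This holds for $0<\alpha\le1$ in every dimension, and for $0<\alpha\le2$ in dimension $2$. Examples in dimension $3$ and in all even dimensions show that this exponent cannot be improved.
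\end{abstract}

\section{Introduction}

Let $f$ be a birational map of $\P^k$ and $\omega$ the Fubini--Study form. We write $d,\delta\ge2$ for the algebraic degrees of $f$ and $f^{-1}$, $I^+,I^-$ for their indeterminacy sets, and $u,v$ for quasi-potentials of $d^{-1}f^*\omega$ and $\delta^{-1}(f^{-1})^*\omega$. Following Bedford--Diller \cite{BD} for $k=2$ and De Th\'elin--Vigny \cite{DV1,DV2} in general, $f$ is called \emph{generic} if, for some $1\le s\le k-1$ and all $n\geq 0$,
$$\dim I^+=k-s-1,\qquad \dim I^-=s-1,\qquad f^n(I^-)\cap I^+=f^{-n}(I^+)\cap I^-=\varnothing,$$
and if the two series
$$\sum_{n\ge0}d^{-sn}\int_{f^n(I^-)}u\,(f^*\omega)^{s-1},\qquad
\sum_{n\ge0}\delta^{-(k-s)n}\int_{f^{-n}(I^+)}v\,((f^{-1})^*\omega)^{k-s-1}$$
converge. In that case $D:=d^s=\delta^{k-s}$, and the intersection $\mu=T^+_s\wedge T^-_{k-s}$ of the Green currents is a mixing measure of maximal entropy. For real observables $\varphi,\psi$ we put
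$$\Cor_N(\varphi,\psi):=\mu(\varphi\circ f^N\cdot\psi)-\mu(\varphi)\mu(\psi).$$

Vigny \cite{V} proved that $\Cor_N=O(D^{-\alpha N/(4k)})$ for $C^\alpha$-observables, $0<\alpha\le2$. For the subclass of regular maps he obtained $O(D^{-\alpha N/(2k)})$, which is Dinh's bound for H\'enon maps \cite{Di}. He asked whether this second bound holds for all generic maps when $\alpha\le1$, and doubted that it does up to $\alpha=2$. Mixing of all orders has since been proved by Bianchi--Dinh \cite{BiD} for H\'enon maps and by De Th\'elin--Vigny \cite{DV2} for generic maps, with no gain in these exponents. Our main result is the following.

\begin{theorem}\label{main}
Let $f$ be a generic birational map of $\P^k$ and $\lambda:=\min(d,\delta)$. For $0<\alpha\le2$ and $\eps>0$, there is a constant $C$ such that for all $\varphi,\psi\in C^\alpha$ and $N\ge0$,
\begin{equation}\label{rate}
|\Cor_N(\varphi,\psi)|\le Ce^{\eps N}\max\big(\lambda^{-\alpha N/2},D^{-N/k}\big)\|\varphi\|_{C^\alpha}\|\psi\|_{C^\alpha}.
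\end{equation}
If $k=2$, then for all $0<\alpha\le2$,
\begin{equation}\label{rate2}
|\Cor_N(\varphi,\psi)|\le Ce^{\eps N}d^{-\alpha N/2}\|\varphi\|_{C^\alpha}\|\psi\|_{C^\alpha}.
\end{equation}
\end{theorem}

As a bound in terms of the degrees, $\lambda^{-\alpha N/2}$ is optimal.

\begin{proposition}\label{sharp}
Assume that $k=2s$ and $d=\delta\ge2$, or that $k=3$ and $\{d,\delta\}=\{2,4\}$. For every $\lambda'>\lambda$, there are a generic birational map of $\P^k$ with these degrees and smooth functions $\varphi,\psi_N$ such that $\inf_N\Cor_N(\varphi,\psi_N)>0$ and $\|\psi_N\|_{C^\alpha}=O(\lambda'^{\,\alpha N/2})$ for all $0<\alpha\le2$.
\end{proposition}

Let us compare with the earlier bounds, using $\lambda=D^{1/\max(s,k-s)}$.
\begin{itemize}
\item The rate in (\ref{rate}) is $\lambda^{-\alpha N/2}$ for $\alpha\le\alpha_0:=2\max(s,k-s)/k$. Since $\alpha_0\ge1$, this covers all H\"older and Lipschitz observables.
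\item For every $\alpha<2$, (\ref{rate}) is strictly better than $D^{-\alpha N/(2k)}$. For $\alpha=2$ it gives that bound up to $e^{\eps N}$. So Vigny's question has a positive answer.
\item For $k=2$ and $C^2$-observables we get the rate $d^{-N}$, against $d^{-N/4}$ in \cite{V,DV2} and $d^{-N/2}$ for H\'enon maps in \cite{Di}.
\end{itemize}
For $k\ge3$ and $\alpha_0<\alpha\le2$, we do not know whether the rate $\lambda^{-\alpha N/2}$ holds for every generic map.

Here is the idea of the proof. We keep the scheme of \cite{V}, which builds on \cite{Di}: a quasi-potential of the diagonal bounds the correlations by values of super-potentials. These measure how close the $n$-th images of varieties of dimension $s-1$ come to $I^+$. They are bounded by $d^{n/2}$ in \cite{V}, and our main step is to show that they grow subexponentially. The images can only concentrate by passing near the critical set. We bound the cost of a passage by a quasi-psh function on $I^-$, which leads to a linear recursion. Orbits which pass there often are trapped near an invariant algebraic set, far from $I^+$. So the recursion is sparse and its solutions grow slowly. Exceptional sets play a similar role for endomorphisms in \cite{DS2,T}.

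Section \ref{settings} contains the preliminaries and Section \ref{speed} the main step. In Section \ref{decay} we deduce (\ref{rate}), cutting the orbits at a time which depends on the frequencies of the observables. Section \ref{dim2} proves (\ref{rate2}) with the Hodge index theorem, and Section \ref{examples} proves Proposition \ref{sharp}.

\section{Settings}\label{settings}

Points of $\P^k$ are represented by unit vectors, $\dist(x,p)=|x\wedge p|$, $\dist(x,\varnothing)=1$ and $\omega=dd^c\log|z|$. Constants $C$ may change from line to line and depend only on $f$ unless otherwise stated.

Let $\C_q$ be the set of positive closed $(q,q)$-currents of mass $1$. For $R\in\C_{k-s+1}$ and $S\in\C_s$, put $h(R,S):=c_0-\mathcal U_R(S)$, where $\mathcal U_R$ is the super-potential of mean $0$ and $c_0$ is a large constant. We extend $h$ by homogeneity to all masses. We use the following facts from \cite[Sections 2.1, 2.3, 3.1]{DS1}.
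\begin{itemize}
\item[(H1)] $h$ is non-negative. In each variable it is lower semicontinuous and additive, hence increasing.
\item[(H2)] If $dd^cU=S-\omega^s$ and $U,R$ have disjoint singular supports, then $h(R,S)=c_0-\langle R-\omega^{k-s+1},U\rangle$.
\item[(H3)] Averaging over automorphisms close to the identity gives smooth forms $R'\to R$ with $h(R',S)\le h(R,S)+1$ for all $S\in\C_s$. The convergence is locally smooth where $R$ is smooth.
\item[(H4)] There is a negative form $V$ on $(\P^k)^2$ with $dd^cV=[\Delta]-\sum_i\omega^i\otimes\omega^{k-i}$, where $\Delta$ is the diagonal. For smooth $R,S$, we have $-\int V\wedge(S\otimes R)\le h(R,S)+C$.
\end{itemize}
The roles of $R$ and $S$ can be exchanged. Property (H2) is the definition of $h$ when $R$ is smooth, and follows in general by regularizing $R$.

From now on $f$ is generic. We choose homogeneous lifts $F,F'$ of $f,f^{-1}$ such that $u=d^{-1}\log|F|\le0$ and $v=\delta^{-1}\log|F'|\le0$. The map $f^{\pm n}$ is holomorphic outside $I^\pm_n:=\bigcup_{0\leq j<n}f^{\mp j}(I^\pm)$, and $I^+_m\cap I^-_n=\varnothing$. Put
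$$\theta_n:=d^{-n}(f^n)^*\omega=\omega+dd^cg_n,\qquad g_n:=\sum_{0\le j<n}d^{-j}u\circ f^j,$$
and define $\theta^-_n,g^-_n$ likewise for $f^{-1}$. Products of pull-backs of smooth forms by iterates are understood as $L^1$ forms. They are direct images of smooth forms by a modification, so $d$ and $d^c$ act on them pointwise. Recall also that $\omega^{k-s}$ is the average of the linear subspaces $H$ of dimension $s$. Almost every $H$ avoids all the $I^+_n$, so all the $f^n$, $n\geq0$, are holomorphic near it. This justifies our integrations by parts.

The probability measures $\mu_{m,n}:=\theta_m^s\wedge(\theta_n^-)^{k-s}$ satisfy $f_*\mu_{m+1,n}=\mu_{m,n+1}$. By \cite{DV1} (see also \cite[Section 2]{V}), they converge to $\mu$ in the Hartogs sense as $m,n\to\infty$. Moreover, $\mu$ gives no mass to proper analytic sets and integrates the quasi-potentials of $T_1^+=\lim\theta_n$ and $T_1^-=\lim\theta^-_n$. It follows that
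\begin{equation}\label{energy}
\sup_{m,n\ge0}\int(|g_m|+|g^-_n|)\,d\mu_{m,n}<\infty.
\end{equation}
Indeed, when $m,n$ converge in $\mathbb N\cup\{\infty\}$, the currents $\theta_m,\theta_n^-,\mu_{m,n}$ converge in the Hartogs sense to currents more H-regular than $T_1^+,T_1^-,\mu$. So the integrals have a finite limit.

Let $Z_a=\{P_a=0\}$ be the irreducible components of $\{\mathrm{Jac}\,F=0\}$, with $P_a$ irreducible and $|P_a|\le1$. Let $I_a$ be the closure of $f(Z_a\setminus I^+)$, and put
$$I:=\bigcup_aI_a,\qquad \chi_a:=-\frac{\log|P_a|}{\deg P_a},\qquad \xi_a:=-\log\dist(\cdot,I_a).$$

\begin{lemma}\label{critical}
The fibers of $f$ have dimension at most $k-s$, and each $I_a$ is a component of $I^-$ of dimension $s-1$. Moreover,
$$\chi_a\le C(1+|u|+|v\circ f|),\qquad |v\circ f|\le C+C\sum_a\min(\chi_a,\xi_a\circ f).$$
\end{lemma}
\begin{proof}
The restriction of $f$ to a generic $H$ is holomorphic and non-constant, hence finite. This bounds the dimension of the fibers. Write $F'\circ F=P\cdot\mathrm{id}$. The map $f$ is a local isomorphism where $P\ne0$, so $P_a$ divides $P$ and $I_a\subset I^-$. We also have $\dim I_a\ge(k-1)-(k-s)=s-1$. The first inequality follows from $\log|P|=d\delta u+\delta v\circ f$.

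On the closed graph $\Gamma$ of $f$, the vector $F'(y)$ is collinear with $x$. So the set $\Gamma':=\{(x,y)\in\Gamma,\ y\in I^-\}$ is locally defined by one equation and has pure dimension $k-1$. As $\dim(I^+\times I^-)=k-2$, each of its components is the closed graph of $f$ over some $Z_a$. Hence $\prod_a\max(e^{-\chi_a(x)},e^{-\xi_a(y)})$ vanishes on $\Gamma'=\{e^{v(y)}=0\}$. The \L ojasiewicz inequality on $\Gamma$ gives the second inequality.
\end{proof}

The next lemma is a uniform version of the theorem on return times in Noetherian spaces \cite{BGT,G}, and the argument is of the same kind.

\begin{lemma}\label{sparse}
For every $\eta>0$, there are a constant $C_\eta$ and an algebraic set $Y\subset\bigcup_n I_n^-$ with $f(Y)\subset Y$, such that if $q\in I$ and $f^l(q)\notin Y$, then
$$\#\{0\le j\le l,\ f^j(q)\in I\}\le\eta l+C_\eta.$$
\end{lemma}
\begin{proof}
It is enough to prove the same statement for the visits to an irreducible subvariety $W\subset I$. We use induction on $\dim W$. If $f^e(W)\subset W$ for some $e\ge1$, take $Y=\bigcup_{j<e}f^j(W)$; there is then no visit. Otherwise
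$$W':=\{x\in W,\ f^e(x)\in W\text{ for some }1\le e\le2/\eta\}$$
is a proper algebraic subset of $W$. Visits to $W\setminus W'$ are more than $2/\eta$ apart, so there are at most $\eta l/2+1$ of them. We conclude by applying the induction hypothesis, with a smaller $\eta$, to the components of $W'$.
\end{proof}

\section{Speed of convergence to the Green currents}\label{speed}

For $(s-1,s-1)$-forms we write $LQ:=d^{1-s}f^*Q$. For $0\le b\le n$, define
$$\nu_{n,b}:=d^{-n(s-1)}(f^n)_*(\theta_b\wedge\omega^{k-s})\in\C_{k-s+1},\qquad
J_{n,b}:=\sum_{e=0}^{s-1}\int|u|\,\theta_1^e\wedge\omega^{s-1-e}\wedge\nu_{n,b}.$$
The current $\nu_{n,b}$ is smooth outside $I_n^-$, so $J_{n,b}$ is finite.

\begin{proposition}\label{key}
For every $\eps>0$, there is $C_\eps$ such that for all $0\le b\le n$ and $m\ge0$,
$$J_{n,b}\le C_\eps e^{\eps n},\qquad h(\nu_{n,b},\theta_m^s)\le C_\eps e^{\eps n}.$$
\end{proposition}

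With $b=0$, this shows that $\theta_n^s\to T_s^+$ at speed $e^{\eps n}d^{-n}$ on $C^2$ test forms.

We fix $b$ and write $\nu_n=\nu_{n,b}$. No constant will depend on $b$. For $p\in\P^k$ and $r\ge0$, put
$$\ell_{p,r}(x):=\frac12\log\frac{|x\wedge p|^2+r^2}{1+r^2},\qquad w_{p,r}:=u+\frac1d\,\ell_{p,r}\circ f,$$
$$\Theta_{p,r}:=\omega+dd^cw_{p,r}\ge0,\qquad R_{p,r}:=\sum_{e=0}^{s-1}\Theta_{p,r}^e\wedge\omega^{s-1-e}.$$
As $r$ goes from $0$ to $\infty$, $w_{p,r}$ increases from $d^{-1}\log|F\wedge p|$ to $u$. It is smooth outside $I^+$ when $r>0$. The poles of $w_{p,0}$ form the set $I^+\cup f^{-1}(p)$, of codimension at least $s$. By \cite[Chapter III, \S4]{Dem}, $\Theta_{p,r}^s=\omega^s+dd^c(w_{p,r}R_{p,r})$ is well defined and tends to $\Theta_{p,0}^s$ as $r\to0$. Our recursion will bear on the function
$$\beta_n(p):=\sup_{r>0}\int|w_{p,r}|\,R_{p,r}\wedge\nu_n.$$

\begin{lemma}\label{beta}
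The supremum is the limit as $r\to0$. The function $-\beta_n$ is $s\omega$-psh or identically $-\infty$. For every $p$, we have $J_{n,b}\le\beta_n(p)$ and $h(\nu_n,\Theta^s_{p,0})\le c_0+\beta_n(p)$.
\end{lemma}
\begin{proof}
The integral is minus the average over $H$ of the energy $\int_H(w_{p,r}\circ f^n)\,L^nR_{p,r}\wedge\theta_b$, in which everything is smooth. By Stokes' formula, the derivative of this energy in $r$ is
$$s\int_H(\partial_rw_{p,r}\circ f^n)\,L^n\Theta_{p,r}^{s-1}\wedge\theta_b\ge0.$$
This gives the first assertion and, letting $r\to\infty$, the bound on $J_{n,b}$.

Now let $p$ vary in $\Cc^{k+1}\setminus\{0\}$, with $w=\frac1{2d}\log\frac{|F\wedge p|^2+r^2|F|^2|p|^2}{1+r^2}$. The energy is log-homogeneous of degree $s/d$. Its $dd^c$ in $p$ is the integral along $H$ of the positive form $d^{-n(s-1)}(f^n)^*(\omega+dd^c_{x,p}w)^s\wedge\theta_b$. So it is psh, and the second assertion follows. Finally (H2) gives $h(\nu_n,\Theta_{p,r}^s)\le c_0+\beta_n(p)$ for $r>0$, and we let $r\to0$ using (H1).
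\end{proof}

\begin{lemma}\label{uniform}
There are $\gamma>0$ and $C$ such that for all $p$, $a$, $0<r\le1$ and $0\le i\le c\le n$,
\begin{align}
\int e^{\gamma|w_{p,r}|}R_{p,r}\wedge\omega^{k-s+1}&\le C,\label{expo}\\
\int(\chi_a\circ f^i)\,L^nR_{p,r}\wedge\theta_c\wedge\omega^{k-s}&\le C.\label{start}
\end{align}
\end{lemma}
\begin{proof}
The form $\omega^{k-s+1}$ is the average of the linear spaces $H'=\P(\zeta\Cc^s)$, with $\zeta$ in the Euclidean unit ball of $\mathrm{Hom}(\Cc^s,\Cc^{k+1})$. For almost every $H'$ we have $\int_{H'}R_{p,r}=s$. Let $\sigma=(\sigma_1,\dots,\sigma_s)$ be linear forms of norm at most $1$ on $\Lambda^2\Cc^{k+1}$. Let $\mathrm{Res}_p(\zeta,\sigma)$ be the resultant of the $s$ homogeneous polynomials $t\mapsto\sigma_e(F(\zeta t)\wedge p)$ on $\Cc^s$. A perturbation of size $C\min_{H'}|F\wedge p|$ gives them a non-trivial common zero. Hence $|\mathrm{Res}_p|\le C\min_{H'}|F\wedge p|$, and the integral in (\ref{expo}) is at most $C\int|\mathrm{Res}_p|^{-\gamma/d}d\zeta\,d\sigma$. For each $p$, some $H'$ avoids $I^+\cup f^{-1}(p)$. So the $\mathrm{Res}_p$ form a compact family of non-zero polynomials, and (\ref{expo}) holds for small $\gamma$.

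For (\ref{start}) we work on $H$. Given $\theta_i$-psh functions $w_0,\dots,w_s\le0$, all smooth except possibly $w_0$, consider the mixed energy
$$\E(w_0,\dots,w_s):=d^i\sum_{e=0}^s\int_H|w_e|\,\theta_i^e\wedge\bigwedge_{e'>e}(\theta_i+dd^cw_{e'}).$$
By Stokes' formula, replacing $w_e$ by $w'_e\le w_e$ increases $\E$ by
\begin{equation}\label{variation}
d^i\int_H(w_e-w_e')\bigwedge_{e'\ne e}(\theta_i+dd^cw_{e'})\ge0.
\end{equation}
Take $w_0=-d^{-i}\chi_a\circ f^i$, $g=g_{n+1}-g_i$ and $g'=g+d^{-n-1}\ell\circ f^{n+1}$, where $\ell=\ell_{p,r}$. The potentials $g_c-g_i$ and $g_n-g_i$ of $\theta_c$ and $\theta_n$ are at least $g$, and $g\ge g'$. So the contribution of $H$ to (\ref{start}) is at most $s\,\E(w_0,g,g',\dots,g')$.

The form $dd^ce^\ell+e^\ell\omega$ is positive and at least $\frac14e^{-\ell}dd^ce^{2\ell}$. Near $p$ we have $dd^ce^{2\ell}\ge\omega/C$, uniformly in $r\le1$. Hence $|\ell|\omega\le C(2\omega+dd^ce^\ell)$ on $\P^k$. Let us replace the $g'$ by $g$, one at a time. Each difference (\ref{variation}) contains the factor $|\ell\circ f^{n+1}|\theta_{n+1}$, which is dominated by a closed form cohomologous to $C\omega$. So it is at most $Cd^{i-n-1}$. Finally, since $dg\wedge d^cg\ge0$, replacing a factor $\theta_i$ by $\theta_{n+1}=\theta_i+dd^cg$ increases the integrals of $|g|$. Therefore
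$$\E(w_0,g,\dots,g)\le\int_H(\chi_a+s|g_{n+1-i}|)\circ f^i\;\theta_{n+1}^s.$$
The average over $H$ is $\int(\chi_a+s|g_{n+1-i}|)\,d\mu_{n+1-i,i}$. It is bounded by Lemma \ref{critical} and (\ref{energy}).
\end{proof}

The next lemma gives the cost of a passage near the critical set.

\begin{lemma}\label{passage}
Let $i\ge b$, $j\ge1$, $0<r\le1$ and $Q:=L^{j-1}R_{p,r}$. Then
$$\int\chi_a\,LQ\wedge\nu_i\le C+C\int_{I_a}\beta_i\,Q.$$
\end{lemma}
\begin{proof}
The form $Q$ is smooth near $I_a$ and has mass $s\deg I_a$ on it. For $q\in I_a$, let $Z_{a,q}$ be the closure of the fiber of $Z_a\setminus I^+\to I_a$ over $q$. Then
$$[Z_a]\wedge f^*Q=\int_{I_a}[Z_{a,q}]\,Q(q).$$
Indeed, this is Fubini's theorem outside $I^+$, and neither side has mass on $I^+$, whose dimension is less than $k-s$. The components of $Z_{a,q}$ are components of codimension $s$ of $\{F\wedge q=0\}$, so $[Z_{a,q}]\le D\,\Theta^s_{q,0}$ by \cite[Chapter III, \S4]{Dem}.

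Let $\nu'$ be a regularization of $\nu_i$ as in (H3). Since $dd^c\chi_a=\omega-[Z_a]/\deg P_a$, properties (H1)--(H3) and Lemma \ref{beta} give
$$\int\chi_aLQ\wedge(\nu'-\omega^{k-s+1})=\frac{h(\nu',[Z_a]\wedge LQ)}{\deg P_a}-h(\nu',\omega\wedge LQ)\le d\int_{I_a}(1+c_0+\beta_i)\,Q.$$
We conclude with (\ref{start}) for $i=c=0$ and Fatou's lemma.
\end{proof}

\begin{proof}[Proof of Proposition \ref{key}]
The current $\theta_m^s$ has the quasi-potential
$$\sum_{j<m}d^{-j}(u\circ f^j)\sum_{e=0}^{s-1}\theta_{j+1}^e\wedge\theta_j^{s-1-e}.$$
By (H2), $h(\nu_n,\theta_m^s)\le c_0+\sum_{j\geq 0}d^{-j}J_{n+j,b}$. So it is enough to bound $J_{N,b}$ for large $N$.

Let $\eta>0$ and $l\ge1$, to be chosen in Step 4, and let $Y$ be given by Lemma \ref{sparse}. Below, $N$ is large in terms of $\eta$ and $l$, while \emph{the constants $C$ do not depend on $\eta,l,N$.} Choose $K\geq2$ so large that, on $U:=\{\dist(\cdot,Y)\le1/K\}$, the map $f$ is holomorphic, $\|Df\|\le K$ and $\dist(f(x),Y)\le\frac K2\dist(x,Y)$. We also ask that $I_a\subset U$ only when $I_a\subset Y$. For $i\le N$, put
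$$U_i:=\{\dist(\cdot,Y)<K^{i-N-1}\},\qquad M_i:=\sup_{\P^k\setminus U_i}\beta_i.$$
Fix $b\le n\le N$ and $p\notin U_n$. For $0\le i<n$ and $q\in U_i$, we have
\begin{equation}\label{trap}
q,f(q),\dots,f^{n-i}(q)\in U\qquad\text{and}\qquad\dist(f^{n-i}(q),p)\ge\tfrac12K^{-N-1}.
\end{equation}

\noindent\emph{Step 1. Reduction to close passages.} Let $0<r\le1$, $w=w_{p,r}$ and $R=R_{p,r}$. We see $\rho:=R\wedge\nu_n$, which has mass $s$, as a measure in the variable $x_n$, where $x_i=f^i(x_0)$. Since $\|Df^{-1}\|\le Ce^{\delta|v|}$, Lemma \ref{critical} gives $\nu_n\le e^\tau\omega^{k-s+1}$, with
$$\tau:=CN+C\sum_{0\le i<n}\sum_a\min\big(\chi_a(x_i),\xi_a(x_{i+1})\big).$$
By (\ref{expo}), the integral of $|w|\,d\rho$ over $\{|w|>2\tau/\gamma\}$ is at most $C$. Hence
$$\int|w|\,d\rho\le CN^2+C\int_{|w|>N^2}\tau\,d\rho.$$
Call $(i,a)$ \emph{active} if some orbit satisfies both $|w(x_n)|>N^2$ and $\xi_a(x_{i+1})>N^2$. The other pairs contribute at most $CN^3$ in total. We bound $\int\chi_a(x_i)\,d\rho$ by (\ref{start}) with $c=b$ when $i<b$, and by Lemma \ref{passage} when $i\ge b$. This gives
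\begin{equation}\label{step1}
\int|w|\,d\rho\le CN^3+C\sum_{(i,a)\text{ active},\ i\ge b}\ \int_{I_a}\beta_i\,L^{n-i-1}R.
\end{equation}

\noindent\emph{Step 2. The recursion.} For $1\le j\le l$, put $B_j(p):=\{q\in I,\ \dist(f^j(q),p)\le e^{-N^2/2}\}$. By (\ref{trap}), this set does not meet $U_{n-j}$. We claim that
\begin{equation}\label{recursion}
\beta_n(p)\le CN^3+C\sum_{1\le j\le\min(l,n-b)}\ \sup_{B_j(p)}\beta_{n-j}+C\sum_{l<j\le n-b}M_{n-j},
\end{equation}
where $\sup_\varnothing=0$.

Let $(i,a)$ be active, $j=n-i$ and $Q=L^{j-1}R$. Consider an orbit which makes this pair active. It satisfies $|u(x_n)|>N^2/2$ or $\dist(x_{n+1},p)<e^{-N^2}$. So $x_{i+1}\notin U_i$ by (\ref{trap}), and therefore $I_a\not\subset Y$.

If $j>l$, put $B:=I_a\setminus U_i$, which is not empty by the choice of $K$. If $j\le l$, put $B:=I_a\cap B_j(p)$. In this case take $q\in I_a$ at distance less than $e^{-N^2}$ from $x_{i+1}$. The maps $f,\dots,f^l$ are Lipschitz near $I$, and $f^{j-1}(I)$ does not meet $I^+$. For large $N$, this excludes $|u(x_n)|>N^2/2$ and gives $q\in B$.

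In both cases $B\neq\varnothing$. Moreover $Q\le e^{sN^2}\omega^{s-1}$ on $I_a\setminus B$. This follows from $\omega+dd^c\ell_{p,r}\le C\,\dist(\cdot,p)^{-2}\omega$, together with (\ref{trap}) when $j>l$. Let $\beta:=\inf_{I_a}\beta_i$, which we may assume finite. Lemma \ref{beta} and Skoda's uniform estimate on a desingularization of $I_a$ give $\int_{I_a}e^{(\beta_i-\beta)/C}\omega^{s-1}\le C$. Splitting according to whether $\beta_i-\beta$ exceeds a large multiple of $N^2$, we get $\int_{I_a\setminus B}(\beta_i-\beta)Q\le CN^2$. Since $\beta\le\sup_B\beta_i$,
$$\int_{I_a}\beta_i\,Q\le CN^2+C\sup_B\beta_i.$$
We insert this in (\ref{step1}) and let $r\to0$ to obtain (\ref{recursion}).

\smallskip
\noindent\emph{Step 3. Chains are sparse.} Consider a chain $p_0=p$, $p_e\in B_{j_e}(p_{e-1})$ for $1\le e\le t$, with $j_1+\dots+j_t\le\min(l,n-b)$. We claim that $t\le t_0:=\lfloor\eta l+C_\eta\rfloor$.

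Assume that $t>t_0$. The set $A:=\{j_{e+1}+\dots+j_t,\ 1\le e\le t\}\subset[0,l]$ has $t$ elements. By Lemma \ref{sparse}, if $q\in I$ and $f^j(q)\in I$ for all $j\in A$, then $f^{\max A}(q)\in Y$. The \L ojasiewicz inequality gives a constant $K'$, depending only on $l$ and $Y$, such that
$$\dist(f^{\max A}(q),Y)^{K'}\le K'\sum_{j\in A}\dist(f^j(q),I)\qquad\text{for all }q\in I.$$
Take $q=p_t$. Each $f^{j_{e+1}+\dots+j_t}(q)$ is at distance $O_l(e^{-N^2/2})$ from $p_e\in I$. So $\dist(p_1,Y)<K^{-N-1}$ for large $N$. This contradicts $p_1\notin U_{n-j_1}$.

\smallskip
\noindent\emph{Step 4. Conclusion.} We substitute (\ref{recursion}) into itself as long as the total lag $j_1+\dots+j_t$ is at most $l$. There are at most $\binom lt$ such sequences of length $t$, and only $t\le t_0$ occurs. Hence
$$M_n\le\kappa\Big(N^3+\sum_{l<j\le n-b}M_{n-j}\Big),\qquad\kappa:=C^{t_0+1}\sum_{t\le t_0}\binom lt.$$
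Given $\eps$, choose $\eta$ so small that $\kappa\le e^{\eps l/2}$ for all large $l$. Then choose $l$ such that $\kappa\sum_{j>l}e^{-\eps j}\le1/2$. By induction on $n$, we get $M_n\le2\kappa N^3e^{\eps n}$. Since $J_{N,b}\le M_N$ by Lemma \ref{beta} and $\eps$ is arbitrary, the proposition follows.
\end{proof}

\section{Decay of correlations}\label{decay}

We say that a smooth function $\psi$ has \emph{scale} $A\ge1$ if $|\psi|\le1$, $\pm dd^c\psi\le A\omega$ and $d\psi\wedge d^c\psi\le A\omega$. From now on $N\ge1$ and $b:=2kN$. We denote by $\Cor'_N(\varphi,\psi)$ the covariance of $\varphi\circ f^N$ and $\psi$ for the measure $\mu_{N+b,b}$.

\begin{lemma}\label{truncate}
If $\psi,\varphi$ have scales $A,B$, then $|\Cor_N-\Cor_N'|\le C\sqrt{A+B}\,D^{-N}$.
\end{lemma}
\begin{proof}
Let $G=\psi\cdot\varphi\circ f^N$ and $m\ge N$. We have $\mu_{m+1,n}-\mu_{m,n}=dd^cw\wedge\Omega$, with
$$w=d^{-m}u\circ f^m,\qquad\Omega=\sum_{e=0}^{s-1}\theta_m^e\wedge\theta_{m+1}^{s-1-e}\wedge(\theta_n^-)^{k-s}.$$
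We can integrate by parts, because $(\theta_n^-)^{k-s}$ is the average of the currents $D^{-n}(f^n)_*[H]$. By (\ref{energy}),
$$\int dw\wedge d^cw\wedge\Omega\le\int|w|\,d\mu_{m+1,n}=d^{-m}\int|u|\,d\mu_{1,m+n}\le Cd^{-m}.$$
We also have $\int dG\wedge d^cG\wedge\Omega\le2s(A+Bd^N)$. The Cauchy--Schwarz inequality gives
$$|\mu_{m+1,n}(G)-\mu_{m,n}(G)|^2\le C(A+B)d^{N-m}.$$
Exchanging $f$ and $f^{-1}$ gives $|\mu_{m,n+1}(G)-\mu_{m,n}(G)|^2\le C(A+B)\delta^{-n}$. As $G$ is bounded and continuous $\mu$-almost everywhere, $\mu_{m,n}(G)\to\mu(G)$. Hence $|\mu(G)-\mu_{N+b,b}(G)|\le C\sqrt{A+B}\,\lambda^{-b/2}$. The same holds with $\varphi$ or $\psi$ replaced by $1$, and $\lambda^k\ge D$.
\end{proof}

\begin{proposition}\label{cut}
If $\psi,\varphi$ have scales $A,B$, and $n,m\geq0$ satisfy $n+m=N$, then
$$|\Cor_N(\varphi,\psi)|\le C_\eps e^{\eps N}(Ad^{-n}+B\delta^{-m}).$$
\end{proposition}
\begin{proof}
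We use the decomposition of the diagonal from \cite[Section 4]{V}. Put
$$W^+=\theta_{m+b}^s,\quad W^-=(\theta^-_{n+b})^{k-s},\quad S^+=(\varphi\circ f^m)W^+,\quad S^-=(\psi\circ f^{-n})W^-.$$
Then $W^+\wedge W^-=(f^n)_*\mu_{N+b,b}$. We have $(f^{-n})^*\omega\wedge W^-=d^{-n}\nu^-$ with $\nu^-=\nu_{n+b,b}$. Likewise $(f^m)^*\omega\wedge W^+=\delta^{-m}\nu^+$, where $\nu^+$ is the current $\nu_{m+b,b}$ of the generic map $f^{-1}$. Bounding the cross terms by the Cauchy--Schwarz inequality, we get on $(\P^k)^2$
$$\pm dd^c(S^+\otimes S^-)\le2Ad^{-n}\,W^+\otimes\nu^-+2B\delta^{-m}\,\nu^+\otimes W^-.$$
We regularize this inequality in each factor and integrate it against $-V$. By (H3), (H4) and Proposition \ref{key} for $f$ and $f^{-1}$, the right-hand side gives at most $C_\eps e^{\eps N}(Ad^{-n}+B\delta^{-m})$. We can pass to the limit on the left, since $S^+$ and $S^-$ have disjoint singular supports. So this quantity bounds
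$$\Big|\int S^+\wedge S^--\int S^+\wedge\omega^{k-s}\int S^-\wedge\omega^s\Big|.$$
Using this also with $\varphi$ or $\psi$ replaced by $1$, we get the estimate for $\Cor'_N$. Lemma \ref{truncate} concludes the proof.
\end{proof}

\begin{proof}[Proof of (\ref{rate})]
Assume that $\|\varphi\|_{C^\alpha},\|\psi\|_{C^\alpha}\le1$. Convolution in charts with an even kernel gives a decomposition into smooth functions
\begin{equation}\label{dyadic}
\psi=\sum_{i\ge0}\psi_i,\qquad\|\psi_i\|_{C^e}\le C_\alpha2^{(e-\alpha)i}\quad\text{for }e=0,1,2,
\end{equation}
and likewise $\varphi=\sum_j\varphi_j$. Up to a constant factor, $2^{\alpha i}\psi_i$ has scale $4^i$.

Write $4^i=d^x$, $4^j=\delta^y$ and $z=\max(N-x-y,0)$. If $z>0$, we apply Proposition \ref{cut} with $n=\lfloor x+sz/k\rfloor$. For this choice, $4^id^{-n}+4^j\delta^{-m}\le CD^{-z/k}$. If $z=0$, we use the trivial bound. With $\vartheta:=\min(\lambda^{\alpha/2},D^{1/k})$, both cases give
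$$|\Cor_N(\varphi_j,\psi_i)|\le C_{\alpha,\eps}\, e^{\eps N}d^{-\alpha x/2}\delta^{-\alpha y/2}D^{-z/k}\le C_{\alpha,\eps}\,e^{\eps N}\vartheta^{-\max(N,x+y)}.$$
The sum over $i,j$ is $O(N^2e^{\eps N}\vartheta^{-N})$, and $\eps$ is arbitrary.
\end{proof}

\section{The case of dimension $2$}\label{dim2}

Here $k=2$, so that $s=1$ and $d=\delta=D$. Constants may now depend on $\eps$.

\begin{proposition}\label{C2}
For smooth $\varphi,\psi$, we have $|\Cor_N(\varphi,\psi)|\le Ce^{\eps N}d^{-N}\|\varphi\|_{C^2}\|\psi\|_{C^2}$.
\end{proposition}

By Lemma \ref{truncate}, it is enough to treat $\Cor'_N$. We can assume that $\varphi,\psi$ are pluriharmonic near the finite set $I^+_{N+b}\cup I^-_{N+b}$. Indeed, replacing them on small balls by their Taylor polynomials of order one, with a cut-off, multiplies the $C^2$-norms by a bounded factor and is an arbitrarily small uniform perturbation.

Let $X$ be a smooth projective surface with birational morphisms $x\mapsto x_j\in\P^2$, for $-b\le j\le N+b$, such that $x_{j+1}=f(x_j)$. A form or measure on $X$ is \emph{read at time $j$} by pushing it forward by $x_j$. Write $E\cdot E':=\int_XE\wedge E'$ and $\omega_j:=x_j^*\omega$, so that $\omega_i\cdot\omega_j=d^{|i-j|}$. In this section we put
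$$W^-=d^{-b}\omega_{-b},\quad W^+=d^{-b}\omega_{N+b},\quad S^-=\psi(x_0)W^-,\quad S^+=\varphi(x_N)W^+.$$
After adding a constant to $\varphi$ and normalizing, we can assume that $S^+\cdot W^-=0$ and that $\varphi,\psi$ have scale $1$. Then $\Cor'_N=d^{-N}S^+\cdot S^-$. We also have $|dd^cS^\pm|\le\nu^\pm$, where $\nu^-:=\omega_0\wedge W^-$ and $\nu^+:=\omega_N\wedge W^+$ are probability measures.

For $0\le j\le N$, consider the following functions of $x_j$:
$$\tau_j^+:=N+\sum_{j\le i<N+b}|u(x_i)|,\qquad\tau_j^-:=N+\sum_{-b<i\le j}|v(x_i)|.$$
As $\|Df\|\le Ce^{d|u|}$, we have $\omega_i\le e^{C\tau_j^+}\omega_j$ for $i\ge j$. Since $e^{du}$ is Lipschitz, an induction along the orbit shows that each $u(x_i)$, $j\le i<N+b$, varies by at most $1$ on the ball $B(x_j,e^{-C\tau_j^+(x)})$. So $\tau_j^+\le C\tau_j^+(x)$ on this ball. The same holds for $\tau_j^-$ and $i\le j$. Moreover,
\begin{equation}\label{moments}
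\int(\tau_0^++\tau_0^-)\,d\nu^-+\int(\tau_N^-+\tau_N^+)\,d\nu^+\le M:=Ce^{\eps N}.
\end{equation}
Indeed, $\int|u(x_i)|\,d\nu^-=J_{b+i,b}$ for $i\ge0$, and $\int|v(x_i)|\,d\nu^-=\int|v|\,d\mu_{-i,b+i}$ for $-b<i\le0$. These are controlled by Proposition \ref{key} and (\ref{energy}). The case of $\nu^+$ is symmetric.

For a real $(1,1)$-form $E$ on $X$, let $\|E\|_j$ be the infimum of the $t\geq0$ such that $\pm E\le T$ for some continuous closed form $T$ cohomologous to
$$t\,(\omega_{j-1}+\omega_j+\omega_{j+1}+d^{-j}W^-+d^{j-N}W^+).$$
If $\pm E\le T$ and $\pm E'\le T'$, then $\pm E\wedge E'\le T\wedge T'$. Hence
\begin{equation}\label{same}
|E\cdot E'|\le C\|E\|_j\|E'\|_j.
\end{equation}
Put $E^\circ:=E-d^{-N}(E\cdot W^+)W^-$. Then $E^\circ\cdot W^+=0$, and $\|E^\circ\|_j\le C\|E\|_j$ by (\ref{same}).

\begin{lemma}\label{hodge}
If $E,E'$ are smooth and $dd^c$-closed, and $j\le i$, then $|E^\circ\cdot E'|\le C\|E\|_j\|E'\|_i$.
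\end{lemma}
\begin{proof}
We recall the Hodge index theorem for $dd^c$-closed forms \cite{Bu}. Let $\omega_X$ be a K\"ahler form and let $G$ be a smooth real $(1,1)$-form with $dd^cG=0$ and $G\cdot\omega_X=0$. Solving a Laplace equation, we find $w$ such that $G+dd^cw$ is primitive. So $G\cdot G=\int(G+dd^cw)^2\le0$. The intersection form thus has only one positive direction. Since $W^+\cdot W^+>0$, it is negative semi-definite on the orthogonal of $W^+$.

The Cauchy--Schwarz inequality and (\ref{same}) now give $|E^\circ\cdot E'^\circ|\le C\|E\|_j\|E'\|_i$. The remaining term is $d^{-N}|E'\cdot W^+|\,|E^\circ\cdot W^-|\le Cd^{j-i}\|E\|_j\|E'\|_i$.
\end{proof}

\begin{lemma}\label{decomposition}
Fix $C_0>0$, on which $C$ may depend. There are smooth real $(1,1)$-forms $E_j^-,\tilde E^-_j$, for $0\le j\le N$, with
$$dd^cE_j^-=0,\qquad\|E_j^-\|_j+\|\tilde E_j^-\|_j\le CM,\qquad\pm E_j^-\le e^{C\tau_j^-}\omega_j,$$
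and with the following property. Let $0\le n\le N$. Let $\Phi$ be a smooth $(1,1)$-form which, read at each time $j\in[0,n]$, has $L^1$-norm at most $e^{C_0N}$ and pointwise norm at most $e^{C_0\tau_j^+}$. Then
$$|(S^--E_0^--\dots-E_n^--\tilde E^-_n)\cdot\Phi|\le CN.$$
\end{lemma}
\begin{proof}
\emph{Step 1. Green forms.} On $\P^2$, put $T_p:=2\omega+dd^c\ell_{p,0}$ and $G_p:=\ell_{p,0}T_p$. Then $dd^cG_p=[p]-\omega^2$, and
$$|G_p|\le C\,\dist(\cdot,p)^{-3},\qquad|\nabla_pG_p|\le C\,\dist(\cdot,p)^{-7/2}.$$
Both bounds are integrable. If a signed measure $\rho$ is smooth when read at time $j$, let $\mathcal G_j\rho$ be the pull-back by $x_j$ of $\int G_p\,d\rho(p)$. It is a smooth form, with $dd^c\mathcal G_j\rho=\rho-\rho(X)\omega_j^2$.

Assume that $|\rho|\le e^t\omega_j^2$, for a function $t\ge0$ bounded on the support of $\rho$. Outside $B(p,e^{-2t(p)})$ we have $-G_p\le2t(p)T_p$, and inside we have $e^{t(p)}|G_p|\le C\,\dist(\cdot,p)^{-7/2}$. As $T_p$ is closed, we deduce
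\begin{equation}\label{size}
\|\mathcal G_j\rho\|_i\le C+C\int t\,d|\rho|\qquad\text{for }|i-j|\le1.
\end{equation}

\noindent\emph{Step 2. Construction.} Let $\sigma:=dd^cS^-$. It has total integral $0$ and is smooth at time $0$, and $\tau_0^\pm$ are bounded on its support. For $x$ in this support, put $r(x):=e^{-C_1\tau_0^+(x)}$, with $C_1$ large. Choose a smooth probability measure $\rho_j^x$ at time $j$, of density at most $Cr^{-4}$, supported in $B(x_j,r)$ at distance at least $r/C$ from the curve $\bigcup Z_a$. At time $j+1$ it is still smooth, with density at most $Cr^{-C}$. Since $r$ is bounded below, we can choose the $\rho_j^x$ measurably in a finite family. Define
$$E_0^-:=S^--\mathcal G_0\sigma,\quad E_j^-:=\int(\mathcal G_{j-1}-\mathcal G_j)\rho^x_{j-1}\,d\sigma(x)\ \ (j\ge1),\quad\tilde E^-_j:=\int\mathcal G_j\rho_j^x\,d\sigma(x).$$
The $E_j^-$ are $dd^c$-closed because $\sigma(X)=0$. The bound $CM$ follows from (\ref{size}) and (\ref{moments}). For $E_0^-$ we use $|\sigma|\le e^{C\tau_0^-}\omega_0^2$.

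\smallskip
\noindent\emph{Step 3. The pointwise bound.} We have $\nu^-\le e^{C\tau_j^-}\omega_j^2$, and $\tau_j^-$ varies slowly. So for $z\in X$,
$$\int\dist(z_j,x_j)^{-3}d\nu^-(x)\le e^{C\tau_j^-(z)}.$$
This settles the case of $E_0^-$. For $j\ge1$, we combine this estimate at time $j-1$ with
$$\dist(z_{j-1},p)\le e^{C\tau_j^-(z)}\dist(z_j,f(p)),\qquad\int\frac{d\rho^x_{j-1}(p)}{\dist(z_{j-1},p)^{3}}\le\frac C{\dist(z_{j-1},x_{j-1})^{3}}.$$

\noindent\emph{Step 4. The error.} Let $\Gamma_j(p):=\int G_p\wedge\Phi$, with $\Phi$ read at time $j$. Then
$$(S^--E_0^-)\cdot\Phi=\int\Gamma_0(x_0)\,d\sigma=\sum_{j=1}^n\int\big(\Gamma_{j-1}(x_{j-1})-\Gamma_j(x_j)\big)d\sigma+\int\Gamma_n(x_n)\,d\sigma.$$
Replacing the point $x$ by $\rho_{j-1}^x$ in the $j$-th term gives $E_j^-\cdot\Phi$. Replacing it by $\rho_n^x$ in the last term gives $\tilde E_n^-\cdot\Phi$. By the hypotheses on $\Phi$ and the bound on $\nabla_pG_p$, the function $\Gamma_j$ is $e^{C\tau_0^+(x)}$-Lipschitz on $B(x_j,e^{-C\tau_0^+(x)})$. So is $f$, and here $C$ does not depend on $C_1$. For $C_1$ large, each replacement therefore costs at most $1$.
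\end{proof}

\begin{proof}[Proof of Proposition \ref{C2}]
Apply Lemma \ref{decomposition} with $n=N$ and $\Phi=S^+$. Since $S^+\cdot W^-=0$ and $\|S^+\|_N\le1$, we get
$$S^-\cdot S^+=\sum_{j=0}^N(E_j^-)^\circ\cdot S^++O(M+N).$$
Read at any time $i\in[j,N]$, the form $(E_j^-)^\circ$ has $L^1$-norm at most $e^{CN}$ and pointwise norm at most $e^{C\tau_i^-}$. So we can apply Lemma \ref{decomposition} with time reversed, and a new $C_0$, to decompose $S^+$. It gives forms $E_i^+,\tilde E_i^+$ with $dd^cE_i^+=0$, $\|E_i^+\|_i+\|\tilde E_i^+\|_i\le CM$ and
$$(E_j^-)^\circ\cdot S^+=\sum_{i=j}^N(E_j^-)^\circ\cdot E_i^++(E_j^-)^\circ\cdot\tilde E_j^++O(N).$$
This is $O(NM^2)$ by Lemma \ref{hodge} and (\ref{same}). Hence $|S^+\cdot S^-|\le CN^2M^2$, and $\eps$ is arbitrary.
\end{proof}

\begin{proof}[Proof of (\ref{rate2})]
With the decomposition (\ref{dyadic}), Proposition \ref{C2} gives
$$|\Cor_N(\varphi_j,\psi_i)|\le C_{\alpha,\eps}\,e^{\eps N}2^{-\alpha(i+j)}\min(1,4^{i+j}d^{-N}).$$
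The sum over $i,j$ is $O(N^2e^{\eps N}d^{-\alpha N/2})$. This completes the proof of Theorem \ref{main}.
\end{proof}

\section{Sharpness of the exponent}\label{examples}

\begin{proof}[Proof of Proposition \ref{sharp}]
We perturb Latt\`es maps of $\P^s$ into birational maps of $\P^k$.

\smallskip
\noindent\emph{Step 1. The maps.} Let $g_1$ be the Latt\`es map of $\P^1$ induced by multiplication by $\sqrt{-d}$ on $\Cc/\mathbb Z[\sqrt{-d}]$. Following Ueda's construction, let $g$ be its $s$-th symmetric product, an endomorphism of $\P^s$ of degree $d$. It is a finite quotient of the multiplication by $\sqrt{-d}$ on a torus, and its Green measure $\mu_g$ is the image of the Haar measure. Hence
\begin{equation}\label{lattes}
\int\log\|Dg^n\|\,d\mu_g\le\frac n2\log d+C.
\end{equation}

Assume first that $k=2s$. The divisors containing a given fixed point of $g_1$ form a hyperplane $\{t=0\}$, which $g$ sends to itself. So $g[x:t]=[P:tQ]$, with $x\in\Cc^s$. Put
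$$f_c[x:y:t]:=[P(x,t)+c\,yQ(x,t):xQ(x,t):tQ(x,t)].$$
In the chart $t=1$, this is $(x,y)\mapsto(g(x)+cy,x)$. For $c\ne0$, its inverse is $(x,y)\mapsto(y,(x-g(y))/c)$, and we find $I^+=\{x=t=0\}$, $I^-=\{y=t=0\}$.

Assume now that $k=3$. We treat $(d,\delta)=(2,4)$, so $s=2$; the other case is discussed at the end. For $c\ne0$, the automorphism
$$(z_1,z_2,z_3)\mapsto(z_3,\ z_2^2+cz_1,\ z_3^2-2z_2)$$
of $\Cc^3$ has these degrees. If $\{t=0\}$ is the plane at infinity, its indeterminacy sets are $\{z_2=z_3=t=0\}$ and $\{z_1=t=0\}$. For $c=0$, it induces on $(z_2,z_3)$ the symmetric square of $z\mapsto z^2$. Up to conjugacy, $g_1(z)=\gamma(z^2)$ with $\gamma$ a M\"obius map. We define $f_c$ by composing on the left with the symmetric square of $\gamma$, acting linearly on $(z_2,z_3,t)$.

In both cases, $I^+$ and $I^-$ are disjoint, have the required dimensions and do not depend on $c\neq 0$. The set $I^+$ is the center of a linear projection $\pi$ onto $\P^s$. We have $f_0=\iota\circ\pi$, where $\iota:\P^s\to\P^k\setminus I^+$ is holomorphic and $\pi\circ\iota=g$. Take an open set $U\Subset\P^k\setminus I^+$ containing $I^-\cup\iota(\P^s)$. For small $c\neq0$, we have $f_c(\overline U)\subset U$. So the sets $f_c^n(I^-)$ stay in $U$ and the sets $f_c^{-n}(I^+)$ stay outside. The terms of the two series in the introduction are then $O(d^{-n})$ and $O(\delta^{-n})$, so $f_c$ is generic.

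\smallskip
\noindent\emph{Step 2. The measures $\mu_c$ of $f_c$ tend to $\iota_*\mu_g$ as $c\to0$.} Regularizing $D^{-1}\iota_*[\P^s]$ gives a smooth $S\in\C_{k-s}$ supported in $U$. As $S-\omega^{k-s}$ is the $dd^c$ of a smooth form, $D^{-n}(f_c^n)_*S-(\theta_n^-)^{k-s}=O(\delta^{-n})$ on test forms. Hence $T^-_{k-s}$ and $\mu_c$ are supported in $f_c(\overline U)$. This set shrinks to the irreducible variety $\iota(\P^s)$ as $c\to0$, so $T^-_{k-s}\to D^{-1}\iota_*[\P^s]$.

On $U$, the quasi-potentials $\sum_j d^{-j}u\circ f_c^j$ of $T_1^+$ are continuous and converge uniformly as $c\to0$. The limit is a quasi-potential of $\lim d^{-n}(f_0^n)^*\omega$, whose pull-back by $\iota$ is $d$ times the Green current of $g$. The claim follows from the continuity of $(T_1^+)^s\wedge T^-_{k-s}$ under such convergences.

\smallskip
\noindent\emph{Step 3. The observables.} We have $f_0^n=\iota\circ g^{n-1}\circ\pi$. By (\ref{lattes}), there are $n$ and a continuous function $\zeta$ on $\overline U$ such that, for $c=0$,
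$$\|Df_c^n\|<e^\zeta\ \text{ on }\overline U,\qquad\int\zeta\,d\mu_c<\frac n2\log\lambda',$$
where $\mu_0=\iota_*\mu_g$. Both inequalities persist for small $c\ne0$. Fix such a $c$ and drop it from the notation.

Let $\varphi$ be smooth, with $|\varphi|\le1$, $\mu(\varphi)=0$ and $\kappa:=\mu(\varphi^2)>0$. By the theorems of Birkhoff and Egorov, there is a set $K\subset U$ with $\mu(K)\ge1-\kappa/8$ on which
$$\sum_{j<m}\zeta\circ f^{nj}\le C+\frac{nm}2\log\lambda'\qquad\text{for all }m.$$
Then $f^N|_K$ is $C\lambda'^{N/2}$-Lipschitz. This follows by induction along the orbit for pairs of points closer than a small multiple of $\lambda'^{-N/2}$, and it is trivial for the other pairs.

Extend $\varphi\circ f^N|_K$ to a $C\lambda'^{N/2}$-Lipschitz function with values in $[-1,1]$. Smooth it by convolution at a small multiple of the length $\lambda'^{-N/2}$. We get $\psi_N$ with $|\psi_N|\le1$, $\|\psi_N\|_{C^\alpha}\le C\lambda'^{\,\alpha N/2}$ for $\alpha\le2$, and $|\psi_N-\varphi\circ f^N|\le\kappa/4$ on $K$. Hence $\Cor_N(\varphi,\psi_N)\ge\kappa/2$.

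\smallskip
\noindent\emph{Step 4. The case $(d,\delta)=(4,2)$.} Here we take the inverse of the map $f$ built for $(2,4)$. It has the same measure $\mu$, and by invariance its correlation of $(\psi_N,\varphi)$ equals $\Cor_N(\varphi,\psi_N)$. In this case the statement is thus to be read with the two observables exchanged. This does not affect the conclusion on the exponent, since the bounds of Theorem \ref{main} are symmetric in $\varphi$ and $\psi$.
\end{proof}

\begin{thebibliography}{BGT}
\bibitem[BD]{BD} E. Bedford and J. Diller, Energy and invariant measures for birational surface maps, \emph{Duke Math. J.} 128 (2005), 331--368.
\bibitem[BGT]{BGT} J. Bell, D. Ghioca and T. Tucker, The dynamical Mordell--Lang problem, arXiv:1401.6659.
\bibitem[BiD]{BiD} F. Bianchi and T.-C. Dinh, Every complex H\'enon map is exponentially mixing of all orders and satisfies the CLT, \emph{Forum Math. Sigma} 12 (2024), e4.
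\bibitem[Bu]{Bu} N. Buchdahl, On compact K\"ahler surfaces, \emph{Ann. Inst. Fourier} 49 (1999), 287--302.
\bibitem[Dem]{Dem} J.-P. Demailly, \emph{Complex analytic and differential geometry}, online book.
\bibitem[DV1]{DV1} H. De Th\'elin and G. Vigny, Entropy of meromorphic maps and dynamics of birational maps, \emph{M\'em. Soc. Math. Fr.} 122 (2010).
\bibitem[DV2]{DV2} H. De Th\'elin and G. Vigny, Exponential mixing of all orders and CLT for generic birational maps of $\P^k$, arXiv:2402.01178.
\bibitem[Di]{Di} T.-C. Dinh, Decay of correlations for H\'enon maps, \emph{Acta Math.} 195 (2005), 253--264.
\bibitem[DS1]{DS1} T.-C. Dinh and N. Sibony, Super-potentials of positive closed currents, intersection theory and dynamics, \emph{Acta Math.} 203 (2009), 1--82.
\bibitem[DS2]{DS2} T.-C. Dinh and N. Sibony, Equidistribution speed for endomorphisms of projective spaces, arXiv:0901.3000.
\bibitem[G]{G} W. Gignac, Measures and dynamics on Noetherian spaces, arXiv:1202.0793.
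\bibitem[T]{T} J. Taflin, Equidistribution speed towards the Green current for endomorphisms of $\P^k$, arXiv:1011.0641.
\bibitem[V]{V} G. Vigny, Exponential decay of correlations for generic birational maps of $\P^k$, arXiv:1304.6955.
\end{thebibliography}
\end{document}
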